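\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{{\mathcal A}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\q}{$\quad\bullet$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Weak diagonalization over continuous fields\\
by means of commuting projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of V.~M.~Manuilov says that, for certain continuous fields $\A$ of
real rank zero $C^*$-algebras over an interval or a circle, a compact strictly
positive operator on $H_\A$ can be diagonalized over the weak closure of $\A$
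with ``eigenvalues'' in $\A$ itself. We give a short proof. The quantitative
homotopy of almost commuting operators and the repeated correction of
discontinuous fields are replaced by one induction, which chooses exactly
commuting projections and involves no estimates. The hypothesis that unitary
groups be connected is not needed.

The original statement omits a condition that its proof uses: central
orthogonality of two projections must persist in nearby fibers. This is
automatic for simple fibers and for locally trivial fields. We give a
counterexample in its absence, and show that our theorem covers every field for
which the original assertion is true.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a compact interval or a circle, and let $(A(x),X,\A)$ be a
continuous field of unital $C^*$-algebras \cite{dix} with $C(X)\subset\A$.
Thus $\A$ is a $C^*$-algebra of sections which maps onto every fiber, the
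functions $x\mapsto\norm{a(x)}$ are continuous, and a section which can be
approximated arbitrarily well near each point by elements of $\A$ lies in $\A$.
We suppose the field to be {\em tracial}: each $A(x)$ has a faithful tracial
state $\tau_x$, and $x\mapsto\tau_x(a(x))$ is continuous for $a\in\A$.

Fix a finite Borel measure $dx$ of full support. (A $\sigma$-finite measure can
be replaced by an equivalent finite one.) Let $B(x)\supset A(x)$ and
$\bA\supset\A$ be the finite $W^*$-algebras generated in the GNS
representations of $\tau_x$ and of $\bar\tau=\int_X\tau_x\,dx$. In any finite
$W^*$-algebra, $T$ denotes the center-valued trace, extended to matrices by
summing over the diagonal. Selfadjoint central elements are regarded as
functions, with pointwise operations $\wedge$, $\vee$ and $(\cdot)_+$.

Manuilov's theorem \cite[Theorem 3.1]{man} asserts that $\A$ admits weak
diagonalization (Definition \ref{wd} below) provided that for all $x$
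\begin{itemize}
\item[(M1)] $A(x)$ has real rank zero and stable rank one;
\item[(M2)] all corners $pA(x)p$ have connected unitary groups;
\item[(M3)] the ordered group $K_0(A(x))$ embeds in $K_0(B(x))$ as a sublattice.
\end{itemize}
As explained in \cite[Section 1]{man}, (M3) expresses the following comparison
property. It follows from (M3) by cancellation, which holds in stable rank
one.\footnote{In \cite{man} the property is written out for $k=1$. This implies
the general case: by \cite{zh}, $p$ and $q$ are equivalent to direct sums of
projections of $A(x)$, and one removes the common part from one pair of
summands after another.}
\begin{itemize}
\item[$(*)$] For all projections $p,q\in M_k(A(x))$ there is a partial isometry
$v\in M_k(A(x))$ with $v^*v\le p$, $vv^*\le q$ and $T(v^*v)=T(p)\wedge T(q)$.
\end{itemize}

These hypotheses concern single fibers, and they do not suffice: Section
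\ref{ex} gives a counterexample made of $2\times2$ matrices. The proofs of
\cite[Lemmas 3.2 and 3.4]{man} carry an ordered diagonalization from a point to
a neighborhood, and this requires a link between the fibers.
\begin{itemize}
\item[$(**)$] If $p,q$ are continuous fields of $k\times k$ projections near a
point $x$ and $p(x)M_k(A(x))q(x)=0$, then $p(y)M_k(A(y))q(y)=0$ for all $y$
near $x$.
\end{itemize}
By weak density the equality at $x$ means that $T(p(x))\wedge T(q(x))=0$.
Condition $(**)$ holds if the fibers are simple or the $B(x)$ are factors, for
then one of $p,q$ vanishes at $x$ and hence near $x$. It also holds for locally
trivial fields, since close projections are unitarily equivalent.

We prove weak diagonalization from real rank zero, $(*)$ and $(**)$ alone
(Theorem \ref{main}). Manuilov's assertion is made for an arbitrary measure,
and Proposition \ref{nec} shows that a field for which it holds must satisfy
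$(**)$. So no such field is lost by adding this condition.

\medskip
Section \ref{diag} reduces the problem to finding an element of $\A$ with a
prescribed spectral distribution. Section \ref{comm} contains the main idea:
countably many local dimensions can be realized by projections in an order
preserving way. In Section \ref{theor} we integrate these projections to get
the required element. Section \ref{ex} deals with $(**)$.

The argument of \cite{man} rests on a four-step homotopy of almost commuting
operators with a $\sqrt[4]{\delta}$ estimate, four lemmas on approximating
fields and their jumps, and a continuity theorem for ``eigenvalues''. None of
these is used here. We need only standard facts on finite $W^*$-algebras
\cite{tak} and on real rank zero \cite{bp}. The latter property passes to
matrix algebras and corners, and it means that selfadjoints can be approximated
by invertible ones or, equivalently, by ones with finite spectrum.

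\section{Diagonalization and spectral distributions}\label{diag}

The compact operators on the standard Hilbert module $H_\A$ form the norm
closure of $\bigcup_kM_k(\A)$. They act also on the self-dual module $H^*_\bA$,
whose endomorphism algebra is $\bA\bar\otimes B(\ell^2)$. A
{\em diagonalization} of a positive compact operator $K$ is an orthonormal
basis $\{\xi_i\}$ of $H^*_\bA$ together with ``eigenvalues'' $\mu_i\in\bA$ such
that $K\xi_i=\xi_i\mu_i$ and
\begin{equation}\label{ord}
u^*\mu_iu\ge v^*\mu_{i+1}v\quad\text{for all unitaries }u,v\in\bA .
\end{equation}
In particular $K$ is then unitarily equivalent to $\diag(\mu_i)$ in
$\bA\bar\otimes B(\ell^2)$.

Kadison \cite{kad} diagonalized finite matrices over $W^*$-algebras, and Grove
and Pedersen \cite{gp} studied the obstructions over $C(X)$. Manuilov
\cite{man95} showed that over a finite $W^*$-algebra with a faithful normal
finite trace every compact {\em strictly positive} operator (positive, with
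zero kernel) has a diagonalization. The following notion takes that result as
its starting point. For a single real rank zero algebra with property $(*)$ it
was treated in \cite{man97}.

\begin{dfn}\label{wd}
The algebra $\A\subset\bA$ admits weak diagonalization if the ``eigenvalues''
of every compact strictly positive operator on $H_\A$ can be chosen in $\A$.
\end{dfn}

Let $a$ be a positive matrix or positive compact operator over a finite
$W^*$-algebra. Its {\em distribution} is the non-increasing right continuous
function
$$
d_a(t)=T(\chi_{(t,\infty)}(a)),\qquad t>0 .
$$
We shall use Weyl's inequality
\begin{equation}\label{weyl}
\norm{a-b}\le\e\quad\Longrightarrow\quad d_a(t+\e)\le d_b(t).
\end{equation}
It holds because $\chi_{(t+\e,\infty)}(a)$ and $\chi_{[0,t]}(b)$ have zero
infimum, so that the first is subequivalent to the complement of the second.
Taking for $b$ a finite matrix, we see that each $d_a(t)$ is bounded. Put
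$$
c_i(s)=1\wedge(s-i+1)_+,\qquad i=1,2,\dots
$$

\begin{lem}\label{distr}
In any diagonalization of $K$ one has $d_{\mu_i}(t)=c_i(d_K(t))$.
\end{lem}
\pf Write $d_i=d_{\mu_i}(t)$. If $(1-d_i)\wedge d_{i+1}\ne0$, there are a
non-zero projection $e\le\chi_{[0,t]}(\mu_i)$ and a unitary $v$ with
$vev^*\le\chi_{(t,\infty)}(\mu_{i+1})$. Then
$\bar\tau(e\mu_i)\le t\bar\tau(e)<\bar\tau(ev^*\mu_{i+1}v)$, contrary to
(\ref{ord}). So the sequence $(d_i)$ has pointwise the form
$1,\dots,1,\theta,0,0,\dots$, and its sum is $d_K(t)$.\q

Equal distributions give in general only approximate unitary equivalence
(cf.\ \cite{ak}), while Definition \ref{wd} asks for an exact equation. The
next lemma closes this gap. It combines Kaplansky's density theorem with an
intertwining argument in the manner of Elliott; compare \cite{kos}, and
\cite{nb} for intertwining in the trace norm
$\norm{b}_2=\bar\tau(b^*b)^{1/2}$.

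\begin{lem}\label{exact}
Let $a\in\A$ and $\mu\in\bA$ be positive with $d_a=d_\mu$. Then
$u^*\mu u\in\A$ for some unitary $u\in\bA$.
\end{lem}
\pf For each $n$, cut the real line into the intervals
$\Delta=(j2^{-n},(j+1)2^{-n}]$. As $T(\chi_\Delta(\mu))=T(\chi_\Delta(a))$,
some unitary $u_n\in\bA$ satisfies $u_n^*\chi_\Delta(\mu)u_n=\chi_\Delta(a)$
for all these $\Delta$. Then $\norm{u_n^*\mu u_n-a}\le2^{-n}$, and
$u_n^*u_{n+1}$ commutes with all these $\chi_\Delta(a)$. Hence
$u_n^*u_{n+1}=\exp(ih)$, where $h$ is a finite sum of selfadjoints
$h_\Delta\in\chi_\Delta(a)\bA\chi_\Delta(a)$ of norm at most $\pi$.

Take continuous functions $0\le f_\Delta\le1$, equal to $1$ on $\Delta$ and to
$0$ outside the concentric open interval of twice the length. Then
$h=\sum f_\Delta(a)h_\Delta f_\Delta(a)$. By Kaplansky's theorem there are
selfadjoints $h'_\Delta\in\A$ of norm at most $\pi$ such that
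$$
h'=\sum f_\Delta(a)h'_\Delta f_\Delta(a)\in\A
$$
satisfies $\norm{h'-h}_2\le2^{-n}$. If $s$ is the midpoint of $\Delta$, then
$\norm{(a-s)f_\Delta(a)}\le2^{-n}$, so each summand commutes with $a$ up to
$2\pi2^{-n}$. Non-adjacent intervals have orthogonal $f_\Delta(a)$. Summing
separately over even and odd $j$, we get $\norm{[h',a]}\le4\pi2^{-n}$. By
Duhamel's formula the unitary $w_n=\exp(ih')\in\A$ satisfies
$$
\norm{[w_n,a]}\le4\pi2^{-n},\qquad \norm{u_nw_n-u_{n+1}}_2\le2^{-n}.
$$
Put $W_n=w_1\cdots w_{n-1}$. By the first estimate $W_naW_n^*$ converges in
norm to some $\lambda\in\A$. By the second, $u_nW_n^*$ converges in
$\norm{\cdot}_2$ to a unitary $u\in\bA$. Since
$\norm{W_nu_n^*\mu u_nW_n^*-W_naW_n^*}\le2^{-n}$, we obtain
$u^*\mu u=\lambda$.\q

\section{On commuting projections}\label{comm}

In this section the fibers have real rank zero, and $(*)$ and $(**)$ hold. An
{\em arc} is a subset of $X$ homeomorphic to a compact interval or to a point.
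For an arc $J$, let $\A_J$ be the restriction of $\A$ to $J$ and let
$1_J\in\bA$ be the corresponding central projection. In order to compute traces
in $\bA$ and in all the fibers at once, we embed $\A_J$ diagonally in the
finite $W^*$-algebra
$$
\bB_J=1_J\bA\ \oplus\ \prod_{x\in J}B(x).
$$
Elements $g\in\bB_J$ can be restricted to smaller arcs, and $g(x)$ denotes the
component in $B(x)$. We call a central element $g\in\bB_J$ a {\em dimension}
on $J$ if each point of $J$ has an arc neighborhood $I$ in $J$ on which
$g=T(p)$ for some projection $p\in M_k(\A_I)$.

\begin{prop}\label{lift}
Let $g_1,g_2,\dots$ be dimensions on arcs $J_1,J_2,\dots$, with $0\le g_n\le1$.
Then there are projections $q_n\in\A_{J_n}$ with $T(q_n)=g_n$ such that, for
all $m,n$ and all $x\in J_m\cap J_n$,
$$
g_m(x)\le g_n(x)\quad\Longrightarrow\quad q_m(x)\le q_n(x).
$$
\end{prop}

The projections will be inserted one at a time, like the sets in Urysohn's
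lemma. Local classes of projections, and gluing at finitely many points, are
familiar tools for fields over one-dimensional spaces; see \cite{abp} and
\cite[Lemma 3.3]{man}. We need two lemmas.

\begin{lem}\label{local}
Let $g,h$ be dimensions on $J$.
\begin{itemize}
\item[\rm(a)] $g\wedge h$, $g\vee h$ and $(g-h)_+$ are dimensions.
\item[\rm(b)] If $e\in\A_J$ is a projection and $g(x)\le T(e(x))$, then on some
neighborhood $I$ of $x$ in $J$ there is a projection $r\in\A_I$ with $r\le e$
and $T(r)=g$.
\item[\rm(c)] If $g(x)=h(x)$ for all $x\in J$, then $g=h$.
\end{itemize}
\end{lem}
\pf Near $x$ write $g=T(p)$ and $h=T(q)$, with $p,q$ of the same size $k$.
Extend the partial isometry given by $(*)$ for $p(x),q(x)$ to a section
$y=qyp$. Near $x$ the spectrum of $y^*y$ omits $1/2$. Hence $v=yf(y^*y)$, where
$f(s)=s^{-1/2}$ for $s>1/2$ and $f(s)=0$ otherwise, is there a continuous
partial isometry with $v(x)=y(x)$.

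The projections $p'=p-v^*v$ and $q'=q-vv^*$ satisfy
$T(p'(x))\wedge T(q'(x))=0$. By $(**)$ we have $p'M_k(\A_I)q'=0$ on a
neighborhood $I$ of $x$. Since $\A_I$ has weakly dense image in each summand of
$\bB_I$, it follows that $T(p')\wedge T(q')=0$. So on $I$
$$
g\wedge h=T(v^*v),\qquad (g-h)_+=T(p'),\qquad g\vee h=T(p'\oplus q),
$$
which proves (a). If $g(x)\le h(x)$, then $p'$ vanishes at $x$ and hence near
$x$, so that $g=T(vv^*)\le h$ near $x$. This gives (b), on taking $q=e\oplus0$,
and it gives (c) by symmetry and compactness.\q

The second lemma is immediate from $(*)$ under (M2), so its proof serves only
to remove that hypothesis. The statement goes back to Zhang \cite{zh}; see also
\cite{br}.

\begin{lem}\label{homot}
Let $p,q\le e$ be projections in $A(x)$ with $T(p)=T(q)$. Then $q=upu^*$, where
$u$ is a finite product of unitaries $\exp(ih)$ with $h=h^*\in eA(x)e$.
\end{lem}
\pf It suffices to join $q$ to $p$ by a path of projections in $eA(x)e$. Put
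$\sigma=2p-e$ and $b=q\sigma q$. Choose an invertible selfadjoint
$c\in qA(x)q$ with $\norm{b-c}<1$, and put $s=c|c|^{-1}$ and $y_t=q+t\sigma s$
for $0\le t\le1$. The element $qy_t=q+t|c|+t(b-c)s$ is invertible in $qA(x)q$,
and hence so is $y_t^*y_t$. The range projections
$q_t=y_t(y_t^*y_t)^{-1}y_t^*$ form a path starting at $q$. Since
$\sigma y_1=y_1s$, the projection $q_1$ commutes with $\sigma$, and thus with
$p$. Now $q_1-pq_1$ and $p-pq_1$ are orthogonal and have the same trace. They
are equivalent by $(*)$, and rotating one into the other joins $q_1$ to $p$.\q

We now prove Proposition \ref{lift}.

\subsection*{First step: adding one projection locally}

We shall make the $q_j$ overlap exactly as the intervals $[0,g_j)\subset[0,1)$
do. For a finite set $F$ of indices, commuting projections $(q_j)_{j\in F}$ and
$\alpha\subset F$, put
$$
e^F_\alpha=\prod_{j\in\alpha}q_j\prod_{j\in F\setminus\alpha}(1-q_j),\qquad
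\ell^F_\alpha=\Bigl(\bigwedge_{j\in\alpha}g_j-
\bigvee_{j\in F\setminus\alpha}g_j\Bigr)_+ ,
$$
where the empty infimum is $1$ and the empty supremum is $0$. By Lemma
\ref{local}(a), $\ell^F_\alpha$ is a dimension on every arc in
$\bigcap_{j\in F}J_j$. Pointwise, it is the length of the part of $[0,1)$ that
lies in $[0,g_j)$ for $j\in\alpha$ and for no other $j\in F$. So for
$n\notin F$ and $F'=F\cup\{n\}$,
\begin{equation}\label{add}
\ell^F_\alpha=\ell^{F'}_\alpha+\ell^{F'}_{\alpha\cup\{n\}},\qquad
e^F_\alpha=e^{F'}_\alpha+e^{F'}_{\alpha\cup\{n\}} .
\end{equation}

Call $(q_j)_{j\in F}$ {\em aligned} at $x$ if the $q_j(x)$ commute and
$T(e^F_\alpha(x))=\ell^F_\alpha(x)$ for all $\alpha$. By (\ref{add}),
subfamilies of an aligned family are aligned. Also, an aligned family stays
aligned on adding a projection $q_n$ if and only if, at the point in question,
\begin{equation}\label{new}
q_n=\sum_{\alpha\subset F}r_\alpha\quad\text{with projections}\quad
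r_\alpha\le e^F_\alpha,\quad T(r_\alpha)=\ell^{F'}_{\alpha\cup\{n\}} .
\end{equation}
As $\ell^{F'}_{\alpha\cup\{n\}}\le\ell^F_\alpha$, Lemma \ref{local}(b) solves
(\ref{new}) locally on any arc in $J_n$ along which $(q_j)_{j\in F}$ is defined
and aligned. This includes arcs consisting of one point.

\subsection*{Second step: gluing}

Put $F(x)=\{j<n: x\in J_j\}$. Suppose that $q_1,\dots,q_{n-1}$ have been chosen
so that $(q_j)_{j\in F(x)}$ is aligned at $x$ for every $x\in X$.

Cut $J_n$ at the end points of $J_1,\dots,J_{n-1}$. Between the ends of each
closed piece $I$ the set $F(x)$ is a constant set $F_I$, and at the ends it
contains $F_I$. After finitely many further cuts, (\ref{new}) with $F=F_I$ has
a solution $\sum r_\alpha\in\A_I$ on each piece $I$. At each cut point $x$,
including the ends of $J_n$, choose also a solution $q^x\in A(x)$ of
(\ref{new}) with $F=F(x)$.

Let $x$ be an end of $I$, and write $e_\alpha=e^{F_I}_\alpha$. Since alignment
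passes to subfamilies, $q^x$ solves (\ref{new}) for $F_I$ too. Thus
$q^x=\sum r^x_\alpha$ with $r^x_\alpha\le e_\alpha(x)$ and
$T(r^x_\alpha)=T(r_\alpha(x))$. By Lemma \ref{homot}, $r_\alpha(x)$ is
conjugated to $r^x_\alpha$ by a product of unitaries $\exp(ih)$ with
$h\in e_\alpha(x)A(x)e_\alpha(x)$. Extend each $h$ to a selfadjoint element of
$e_\alpha\A_Ie_\alpha$ vanishing at the other end of $I$, and conjugate
$r_\alpha$ by the extended product. This preserves (\ref{new}).

Do this for all $\alpha$ and at both ends of every piece. The solutions now
take the value $q^x$ at each cut point $x$, so they glue to a projection
$q_n\in\A_{J_n}$. This completes the induction.

Alignment of one projection gives $T(q_n(x))=g_n(x)$ on $J_n$, whence
$T(q_n)=g_n$ by Lemma \ref{local}(c). Alignment of two gives
$$
T\bigl(q_m(x)(1-q_n(x))\bigr)=(g_m(x)-g_n(x))_+ .
$$
As $T$ is faithful, Proposition \ref{lift} follows.\q

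\section{Weak diagonalization over continuous fields}\label{theor}

\begin{thm}\label{main}
Let $(A(x),X,\A)$ be a tracial continuous field over an interval or a circle,
with fibers of real rank zero, which satisfies $(*)$ and $(**)$. Then $\A$
admits weak diagonalization. More precisely, for any diagonalization
$(\xi_i,\mu_i)$ of a positive compact operator $K$ on $H_\A$ there are
unitaries $u_i\in\bA$ such that the diagonalization
$(\xi_iu_i,\,u_i^*\mu_iu_i)$ has all its ``eigenvalues'' in $\A$.
\end{thm}
\pf Fix $i$. By Lemma \ref{exact} it is enough to find a positive $a\in\A$ with
$d_a=d_{\mu_i}$. Recall that $d_{\mu_i}=c_i(d_K)$ by Lemma \ref{distr}.

Each $K(x)$ can be approximated by a positive matrix $b$ over $A(x)$ with
finite spectrum. Such a matrix extends to a neighborhood of $x$ with the same
spectrum: take a positive extension and apply a continuous function which is
constantly equal to $s$ near each eigenvalue $s$ of $b$. By compactness of $X$
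we obtain arcs $J_n$, numbers $\e_n\to0$ and positive matrices $K_n$ over
$\A_{J_n}$ with finite spectrum such that
$$
\norm{K-K_n}\le\e_n\quad\text{on }J_n,
$$
and such that for every $N$ the interiors of the $J_n$, $n\ge N$, cover $X$.

The step function $t\mapsto c_i(d_{K_n}(t))$ takes finitely many values. By
Lemma \ref{local}(a) they are dimensions on $J_n$, lying between $0$ and $1$.
Apply Proposition \ref{lift} to all these values for all $n$ at once, and let
$p_n(t)\in\A_{J_n}$ be the projection assigned to $c_i(d_{K_n}(t))$. Then
$p_n(t)$ is a non-increasing right continuous step function of $t$, vanishing
for large $t$. Therefore
$$
a_n=\int_0^\infty p_n(t)\,dt\ \in\ \A_{J_n}
$$
has spectral projections $\chi_{(t,\infty)}(a_n)=p_n(t)$, and so
$d_{a_n}=c_i(d_{K_n})$.

Let $x\in J_m\cap J_n$ and $\e=\e_m+\e_n$. By (\ref{weyl}) we have
$d_{K_m}(t+\e)\le d_{K_n}(t)$ at $x$, and hence $p_m(t+\e)\le p_n(t)$ at $x$.
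Integration gives $a_m(x)\le a_n(x)+\e$. By symmetry,
$$
\norm{a_m(x)-a_n(x)}\le\e_m+\e_n .
$$
So the $a_n(x)$ with $x\in J_n$ converge to a positive element $a(x)$, and
$\norm{a-a_n}\le\e_n$ on $J_n$. It follows that $a\in\A$.

Finally, in the algebra $1_{J_n}\bA$ inequality (\ref{weyl}) gives
\begin{align*}
d_a(t+2\e_n)&\le d_{a_n}(t+\e_n)=c_i(d_{K_n}(t+\e_n))\le d_{\mu_i}(t),\\
d_{\mu_i}(t+2\e_n)&\le c_i(d_{K_n}(t+\e_n))=d_{a_n}(t+\e_n)\le d_a(t).
\end{align*}
For any $\delta>0$, finitely many arcs $J_n$ with $2\e_n\le\delta$ cover $X$.
Hence $d_a(t+\delta)\le d_{\mu_i}(t)$ and $d_{\mu_i}(t+\delta)\le d_a(t)$ in
$\bA$. By right continuity $d_a=d_{\mu_i}$.\q

In particular, Manuilov's theorem holds as stated, and without (M2), whenever
the fibers are simple, the $B(x)$ are factors, or the field is locally trivial.

\section{Example: a field of subalgebras of $M_2$}\label{ex}

Let $X=[0,3]$, with Lebesgue measure. Let $A(x)\subset M_2(\mathbb C)$ consist
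of the diagonal matrices for $x\le1$, of all matrices for $1<x<2$, and of the
scalars for $x\ge2$, with the normalized trace in each case. Let $\A$ be the
algebra of all continuous functions with $a(x)\in A(x)$. Here $A(x)=B(x)$ is
finite-dimensional, so (M1)--(M3) hold.

Put $e=\diag(1,0)$. The rank two projections in $M_4(\mathbb C)$ form a path
connected set, so there is a projection $P\in M_2(\A)$ equal to $e\oplus e$ on
$[0,1]$ and to $1\oplus0$ on $[2,3]$. The operator
\begin{equation}\label{K}
K=(1+P)\oplus\diag(1/2,1/3,1/4,\dots)
\end{equation}
is compact and strictly positive, and its spectrum is countable.

Suppose that $K$ is unitarily equivalent over $\bA$ to $\diag(\lambda_i)$ with
$\lambda_i\in\A$. The two eigenvalues of the matrix $\lambda_i(x)$ are
continuous in $x$ and lie in the spectrum of $K$, so they are constant. They
coincide on $[2,3]$, so each $\lambda_i$ is a constant scalar. Then
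$T(P)=d_K(3/2)$ is a constant integer. But over $[0,1]$ it equals $2e$.

Thus (M1)--(M3) do not imply weak diagonalization, even if the ordering
(\ref{ord}) is dropped. Condition $(**)$ fails here at $x=1$, for $p=e$ and
$q=1-e$. In general it is exactly what is missing.

\begin{prop}\label{nec}
Let the fibers of a tracial continuous field over $X$ have real rank zero and
satisfy $(*)$. Then $\A$ admits weak diagonalization for every finite measure
of full support if and only if $(**)$ holds.
\end{prop}
\pf Sufficiency is Theorem \ref{main}. Conversely, let $p,q\in M_k(\A_J)$ be
projections with traces $g,h$, suppose that $g(x_0)\wedge h(x_0)=0$, and let
$x_n\to x_0$ in $J$. We must show that $g(x_n)\wedge h(x_n)=0$ for large $n$.

Take a measure with atoms at $x_0,x_1,\dots$, so that each $B(x_n)$ is a direct
summand of $\bA$. Extend $p\oplus(1-q)$ to a positive element
$P\in M_{2k}(\A)$, define $K$ by (\ref{K}), and let $\lambda_i\in\A$ be its
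``eigenvalues''. At each $x_n$ we have $d_K(3/2)=k+g-h$. So, by Lemma
\ref{distr}, the matrix $\Lambda=\diag(\lambda_{k+1},\dots,\lambda_{2k})$
satisfies
$$
d_{\Lambda(x_n)}(3/2)=(g(x_n)-h(x_n))_+,\qquad n\ge0 .
$$
The spectrum of $\Lambda(x_0)$ lies in that of $K(x_0)$ and so omits $3/2$.
Hence $r=\chi_{(3/2,\infty)}(\Lambda)$ is continuous near $x_0$. Since
$T(r(x_0))=g(x_0)$, the projections $r$ and $p$ are equivalent at $x_0$ by
$(*)$, and therefore near $x_0$. Thus $(g(x_n)-h(x_n))_+=g(x_n)$ for large $n$,
which is the claim.\q

\end{document}
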